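\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\title{Scenarios of phase transitions in random matrix models\\ with a polynomial potential of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We follow the equilibrium measure on the real line in a polynomial external field of degree $2m$ as its mass, regarded as time, grows from zero to infinity. Mart\'{\i}nez-Finkelshtein, Orive and Rakhmanov found all possible sequences of phase transitions for $m=2$. We find them for every $m$, with no genericity assumption. The singular points met during the entire evolution have total multiplicity at most $2m-1$. Conversely, every consistent sequence of singularities within this bound occurs in degree $2m$, at arbitrarily prescribed times. Each transition is exactly of the third order, so the free energy has at most $2m-2$ singularities, and this is sharp. We also characterize algebraically the fields that have one cut at all times.
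\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the global evolution of the limit spectrum of a Hermitian matrix model as the temperature grows. We first recall the model and the related equilibrium problem, and then describe what is known and what is added here.

\subsection{Random matrices and the equilibrium measure}

Let $\PP_m$ be the set of real polynomials of degree $2m\ge 2$ with positive leading coefficient; we call such polynomials \emph{fields}. For a field $\varphi$ and $t>0$, the \emph{equilibrium measure} $\lambda_t$ is the unique minimizer of
$$
\iint\log\frac1{|x-s|}\,d\lambda(x)\,d\lambda(s)+2\int\varphi\,d\lambda
$$
among positive measures of mass $t$ on $\R$. We denote its support by $S_t$, and the minimal value by $\EE(t)$. With $V^\lambda(x)=-\int\log|x-s|\,d\lambda(s)$, the measure is characterized by the existence of a constant $c_t$ such that
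\begin{equation}\label{equil}
U_t:=V^{\lambda_t}+\varphi-c_t\ge0\ \text{ on }\R,\qquad U_t=0\ \text{ on }S_t,
\end{equation}
see \cite{ST}. For $n\times n$ Hermitian matrices with density proportional to $\exp(-\frac{2n}{t}\,\mathrm{Tr}\,\varphi(M))$, the limit eigenvalue distribution is $\lambda_t/t$. Up to normalization, $\EE(t)$ is the infinite volume \emph{free energy}. A \emph{phase transition} is a value $t>0$ at which $\EE$ is not analytic.

The set $S_t$ is a finite union of intervals, or cuts \cite{DKM}. Singular points of $\lambda_t$ are of three kinds \cite{KM}: zeros of $U_t$ outside $S_t$ (type I, birth of a cut), zeros of the density inside $S_t$ (type II, fusion of two cuts), and endpoints where the density vanishes faster than a square root (type III). In their absence $\lambda_t$ is called \emph{regular}.

\subsection{Phase transitions}

Kuijlaars and McLaughlin \cite{KM} proved that in a real-analytic field $\lambda_t$ is regular for all but countably many $t$, and studied the support near a singular point. Colombo and Figalli \cite{CF} obtained regularity for almost every $t$ in $C^{2,\alpha}$ fields. The order of individual transitions was studied in \cite{AMM,BE,Ey}, and for the generic singularities of all three types by Mart\'{\i}nez-Finkelshtein, Orive and Rakhmanov \cite{MOR}.

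The last paper is our starting point. Its Theorem 14 describes the whole evolution in a quartic field. For $t>0$ there is either no singularity, or one of type III, or one fusion, or one birth followed by one fusion; the critical points of $\varphi$ decide which case occurs. Orive and S\'anchez Lara \cite{OS1,OS2} carried out a similar analysis for particular rational fields. We know of no such classification in degree six or higher, nor of a sharp bound for the number of transitions. The familiar bound of $m$ cuts concerns a fixed $t$, and does not prevent cuts from opening and merging many times.

\subsection{Results and structure of the paper}

Each singular point has a natural multiplicity, and the global minima of $\varphi$ count as births at time $0$. List the singular points of the entire evolution from left to right, with multiplicities, and let $\tau_1,\dots,\tau_N$ be their times. This sequence, the \emph{scenario} of $\varphi$, records the type, order, time and relative position of every singularity. Our main result, Theorem~\ref{thm:main}, says that \emph{the scenarios of the fields of degree $2m$ are exactly the sequences with}
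\begin{equation}\label{updown}
N \text{ odd},\quad N\le 2m-1,\qquad \tau_1\le\tau_2\ge\tau_3\le\dots\ge\tau_N,\qquad \min_j\tau_j=0 .
\end{equation}

Section~\ref{sec:families} contains preliminaries. The bound on $N$ is proved in Section~\ref{sec:count} by following curves on which an analytic function has negative imaginary part. Arguments of this kind are familiar for real entire functions, see e.g.\ \cite{SS}; here they compare different times. In Section~\ref{sec:scen} all scenarios are constructed by means of the Brouwer degree. The model for this statement is Davis's theorem \cite{Da} on real polynomials with prescribed critical values. In Section~\ref{sec:local} we show that every positive $\tau_j$ is a transition of exactly the third order, including degenerate and simultaneous singularities. Section~\ref{sec:onecut} gives a one-cut criterion in every degree.

\section{Families of equilibrium measures}\label{sec:families}

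\subsection{The $R$-representation and dependence on the mass}

Put $\lambda_0=0$ and $U_0=\varphi-\min\varphi$. For $t\ge0$ let $S^t=\{x\in\R:U_t(x)=0\}$ and
$$
y_t(z)=\varphi'(z)+C^{\lambda_t}(z),\qquad C^\lambda(z)=\int\frac{d\lambda(s)}{s-z},\qquad z\in\C_+=\{\Im z>0\}.
$$
We write $\omega_t$, $\rho(t)$ and $g_t$ for the Robin measure, the Robin constant and the Green function (with pole at infinity) of $S_t$. We use two known results; see also \cite[Theorems 2 and 3, \S3.1]{MOR}.

\begin{theorem}[\cite{DKM}]\label{thm:R}
The function $y_t^2$ is the real polynomial
\begin{equation}\label{R}
R_t(z)=\varphi'(z)^2-2\int\frac{\varphi'(z)-\varphi'(s)}{z-s}\,d\lambda_t(s).
\end{equation}
Thus $y_t$ extends continuously to $\R$, where $y_t=U_t'+i\pi\lambda_t'$, and $S_t$ is the closure of $\{x\in\R:R_t(x)<0\}$.
\end{theorem}

\begin{theorem}[\cite{BR}]\label{thm:BR}
The sets $S_t$ increase, $S^t=\bigcap_{s>t}S_s$, and $\EE'(t)=2c_t$. Moreover,
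$$
\lambda_t=\int_0^t\omega_s\,ds,\qquad \varphi(x)=\min\varphi+\int_0^\infty g_s(x)\,ds\quad\text{for }x\in\bigcup_sS_s .
$$
\end{theorem}

In particular, $c_t=\min\varphi+\int_0^t\rho(s)\,ds$. Since $\lambda_t$ increases,
\begin{equation}\label{mono}
\Im y_s\le\Im y_t\ \text{ in }\C_+\ \text{ for } s\le t,\qquad\text{while}\qquad \Im y_t\ge0\ \text{ on }\R .
\end{equation}
Recall also that if $S\subset S'$ are finite unions of intervals, then on $S$ the Robin measure of $S$ dominates that of $S'$.

We write $\varphi_n\to\varphi$ if the degrees of the fields $\varphi_n$ are bounded, their coefficients converge to those of $\varphi$, and $\varphi_n''\ge c>0$ outside a compact interval $J$, with $c$ and $J$ independent of $n$. The degree may drop in the limit. The following continuity property is standard.

\begin{lemma}\label{lem:cont}
Let $\varphi_n\to\varphi$ and $t_n\to t\ge0$. Then the sets $S^{t_n}(\varphi_n)$ are uniformly bounded and $\lambda_{t_n}(\varphi_n)\to\lambda_t(\varphi)$ weakly. The corresponding functions $R$ and $U$ converge locally uniformly.
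\end{lemma}

\begin{proof}
The Robin measure of $[-2,2]$ has nonpositive potential, so integrating \eqref{equil} against it gives $c_{t_n}\le\max_{[-2,2]}\varphi_n$. At a point $x\in S^{t_n}(\varphi_n)$ of largest modulus we have $\varphi_n(x)\le c_{t_n}+t_n\log(1+2|x|)$, which bounds $x$. By \eqref{R} the densities are then uniformly bounded. Hence the potentials converge locally uniformly along any weakly convergent subsequence. The limit measure satisfies \eqref{equil}, so it is $\lambda_t(\varphi)$.
\end{proof}

\subsection{The $\nu$-transform}

As in \cite[\S2.3]{MOR}, let $\nu(x)=\inf\{t>0:x\in S_t\}$ be the time at which the support reaches $x$. It is finite. Indeed, as $r\to\infty$ the fields $r^{-2m}\varphi(r\,\cdot)$ converge to a multiple of $x^{2m}$, for which $R_1(0)<0$ by \eqref{R}. So a given $x$ lies in $S_{r^{2m}}$ for large $r$.

\begin{lemma}\label{lem:nu}
For $x\in\R$ and $t\ge0$,
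\begin{equation}\label{nu}
\nu(x)>t\iff U_t(x)>0,\qquad\qquad \nu(x)<t\iff R_t(x)<0,
\end{equation}
and $\nu(x)=t$ implies $R_t(x)=0$. The function $\nu$ is continuous, has finite level sets, tends to $+\infty$ at $\pm\infty$, and vanishes exactly at the global minima of $\varphi$. If $\varphi_n\to\varphi$, then $\nu_n\to\nu$ locally uniformly.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:BR}, $\{\nu\le t\}=S^t$; for $t=0$ this follows from the formula for $\varphi$. This is the first equivalence. If $R_t(x)<0$, then $t>0$ and $R_s(x)<0$ for some $s<t$, so $\nu(x)<t$. Conversely, let $\nu(x)<s<t$. For $s\le u\le t$ the measure $\omega_u$ dominates on $S_s$ the Robin measure of the convex hull of $S_t$. Hence the continuous density of $\lambda_t$ has a positive lower bound on $S_s$, and $R_t(x)<0$.

If $\nu(x)=t$, then $x$ is a minimum of $U_t$. So $y_t(x)$ is imaginary and $R_t(x)\le0$, and \eqref{nu} forces equality. By Lemma~\ref{lem:cont}, both conditions in \eqref{nu} are open in $(x,\varphi)$, so $\nu$ is jointly continuous. Finally, its sublevel sets $S^t$ are bounded.
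\end{proof}

\section{Singular points in a polynomial external field}\label{sec:count}

\subsection{Classification of singularities}\label{subsec:class}

The orders of vanishing in this subsection are known \cite{KM}; we also need the behavior of $\arg y_t$. Fix $x\in\R$, let $T=\nu(x)$, and let $q\ge1$ be the order of the zero of $R_T$ at $x$. Near $x$ in the closed upper half-plane,
\begin{equation}\label{local}
y_T(z)=e^{i\theta_0}w(z)^{q/2},
\end{equation}
where $w$ is a conformal coordinate that is real and increasing on $\R$, with $w(x)=0$.

On a side of $x$ where $R_T<0$ we have $\nu<T$ and $y_T\in i(0,\infty)$. On a side where $R_T>0$ we have $\nu>T$, and $y_T=U_T'$ is positive to the right of $x$ and negative to the left. Thus, as $z$ turns around $x$ from right to left, $\arg y_T$ increases from $\theta_0\in\{0,\pi/2\}$ to $\theta_1+2\pi k$, where $\theta_1\in\{\pi/2,\pi\}$ and $k=k(x)\ge0$ is an integer. This leaves the following cases. The last column defines the \emph{multiplicity} $\mu(x)$.
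$$
\begin{array}{|c|c|c|c|c|}\hline
\text{type}&(\theta_0,\theta_1)&q&\nu\text{ at }x&\mu(x)\\ \hline
\text{I}&(0,\pi)&4k+2&\text{strict minimum}&2k+1\\
\text{II}&(\pi/2,\pi/2)&4k,\ k\ge1&\text{strict maximum}&2k-1\\
\text{III, if }k\ge1&(0,\pi/2)\text{ or }(\pi/2,\pi)&4k+1&\text{no extremum}&2k\\ \hline
\end{array}
$$
We call $x$ \emph{singular} if $\mu(x)>0$. The case $\mu(x)=0$ is a square root endpoint. For $T>0$ the singular points on the level $\nu=T$ are precisely those of $\lambda_T$. For $T=0$ they are the global minima of $\varphi$.

Formula \eqref{local} has three consequences. Exactly $k(x)$ arcs on which $y_T\in-i(0,\infty)$ issue from $x$ into $\C_+$. Between any two of them there are points where $\Im y_T>0$. If $k(x)\ge1$, then between these arcs and the half-line $(x,+\infty)$ there is an arc issuing from $x$ on which $y_T<0$.

\subsection{The total multiplicity}

The next lemma is the key step. The points of $X$ in it may be singular at different times.

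\begin{lemma}\label{lem:key}
Let $\Delta\subset\C_+$ be an open half-disc with diameter on $\R$, let $\sigma$ be its closed boundary semicircle, and let $X$ be a finite set of interior points of the diameter. Let $K\ge0$ be an integer, and let $\Theta:\sigma\to[0,(2K+1)\pi]$ be continuous and monotone. Assume that for every $t\in\nu(X)$,
\begin{equation}\label{arg}
y_t\ne0\quad\text{and}\quad |\arg(y_te^{-i\Theta})|<\pi/4\qquad\text{on }\sigma .
\end{equation}
Then $\sum_{x\in X}k(x)\le K$.
\end{lemma}

\begin{proof}
We begin with a remark on continuation. Let $\Omega\subset\C_+$ be a bounded domain, $|\zeta|=1$, and let $\gamma(s)\in\Omega$ be an arc with $y_t(\gamma(s))=\zeta s$ for small $s>0$. Then $\gamma$ continues, under the same relation, until it ends at a point of $\partial\Omega$. Indeed, it can be continued through any point of $\Omega$, choosing any branch at the finitely many critical points. The parameter $s$ stays bounded because $y_t$ is bounded on $\Omega$. The arc has a limit because $y_t^2$ is a polynomial, so that $y_t$ takes each value finitely often. The resulting arc is simple, since $y_t$ is injective on it.

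Consider the arcs $\sigma_j=\{z\in\sigma:|\Theta(z)-2\pi j+\pi/2|\le\pi/4\}$, $j=1,\dots,K$. By \eqref{arg}, for $t\in\nu(X)$ we have $\Im y_t<0$ on each $\sigma_j$, and every point of $\sigma$ where $y_t\in-i(0,\infty)$ lies in some $\sigma_j$.

For each $x\in X$, continue in $\Delta$ the $k(x)$ arcs on which $y_{\nu(x)}\in-i(0,\infty)$. By \eqref{mono} they cannot end on $\R$, so each ends on some $\sigma_j$. Suppose that $\sum_X k(x)>K$. Then two of them, $\gamma$ from $x$ and $\gamma'$ from $x'$, end on the same $\sigma_j$. Let $T=\nu(x)\le\nu(x')$. By \eqref{mono}, the connected set $(\gamma\cup\sigma_j\cup\gamma')\setminus\{x,x'\}$ lies in
$$
D=\{z\in\C_+:\Im y_T(z)<0\}.
$$

If $x=x'$, then $\gamma\cup\sigma_j\cup\gamma'$ contains a Jordan curve that includes the initial pieces of $\gamma$ and $\gamma'$. Its interior lies in $\C_+$ and contains the points near $x$ between these pieces. By the maximum principle $\Im y_T\le0$ there, which contradicts the local picture.

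Let $x\ne x'$. Replacing $\varphi(x)$ by $\varphi(-x)$ changes $y_t(z)$ to $-\overline{y_t(-\bar z)}$, so we may assume that $x<x'$. There is a simple arc $\Gamma\subset D\cup\{x,x'\}$ from $x$ to $x'$ that begins with a piece of $\gamma$. Let $\Omega$ be the domain bounded by $\Gamma\cup[x,x']$. By the local picture, an arc $\beta$ on which $y_T<0$ issues from $x$ into $\Omega$. Continue it to a point $b\in\partial\Omega$. Since $y_T(b)<0$, we have $b\notin D\cup\{x\}$, and therefore $b\in(x,x']$.

On $\beta\cup[x,b]$ we have $\Im y_T\ge0$, so the same holds in the domain that this curve encloses. Let $a$ be the largest zero of $R_T$ in $[x,b)$; it exists because $R_T(x)=0<R_T(b)$. On $(a,b)$ the function $y_T$ is real and analytic, and $\Im y_T\ge0$ just above this interval. The Cauchy--Riemann equations give $y_T'\ge0$ on $(a,b)$. Hence $y_T(b)\ge y_T(a)=0$, a contradiction.
\end{proof}

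\begin{theorem}\label{thm:bound}
Every $\varphi\in\PP_m$ has finitely many singular points, and
\begin{equation}\label{bound}
N(\varphi):=\sum_{x\in\R}\mu(x)=1+2\sum_{x\in\R}k(x)\le2m-1 .
\end{equation}
\end{theorem}

\begin{proof}
Let $X\subset\R$ be finite. For each $t$ we have $y_t(z)\sim cz^{2m-1}$ at infinity, with $c>0$. So Lemma~\ref{lem:key} applies in a large half-disc centered at $0$, with $\Theta=(2m-1)\arg z$ and $K=m-1$. Thus $\sum_\R k(x)\le m-1$. Every local maximum of $\nu$ has $k\ge1$, so there are finitely many of them. Since $\nu\to+\infty$ at $\pm\infty$, minima and maxima alternate, and there is one more minimum than there are maxima. The table now gives \eqref{bound}.
\end{proof}

\section{Scenarios of phase transitions}\label{sec:scen}

\subsection{The classification}

Let $x_1\le\dots\le x_N$, $N=N(\varphi)$, be the singular points, each repeated $\mu$ times, and put $x_0=-\infty$, $x_{N+1}=+\infty$. The \emph{scenario} of $\varphi$ is $(\tau_1,\dots,\tau_N)$, where $\tau_j=\nu(x_j)$.

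The extrema of $\nu$ are the points of odd multiplicity. So $\nu$ strictly increases on $(x_j,x_{j+1})$ for odd $j$ and strictly decreases for even $j$. In particular, $\tau_j=\tau_{j+1}$ if and only if $x_j=x_{j+1}$. A singular point thus corresponds to a maximal block of equal consecutive entries. It is of type I if the block begins and ends with odd indices, of type II if both are even, and of type III otherwise. In each case $k$ is the number of even indices in the block.

\begin{theorem}\label{thm:main}
Let $m\ge1$.
\begin{enumerate}
\item[(i)] A sequence $(\tau_1,\dots,\tau_N)$ is the scenario of some $\varphi\in\PP_m$ if and only if it satisfies \eqref{updown}.
\item[(ii)] A sequence $x_1\le\dots\le x_N$ is the list of singular points of some $\varphi\in\PP_m$ if and only if $N$ is odd and $N\le2m-1$.
\end{enumerate}
\end{theorem}

\begin{example}
Up to reflection, the scenarios for $m=2$ are $(0)$, $(0,0,0)$, $(0,T,T)$, $(0,T,0)$ and $(0,T_2,T_1)$, with $T>0$ and $0<T_1<T_2$. This is the list in \cite[Theorem 14]{MOR}, where $(0,0,0)$ corresponds to $x^4$. In general, the order types of scenarios with distinct entries are the alternating permutations of odd length at most $2m-1$. The tangent numbers $1,2,16,272,\dots$ count those of each length. So there are $3$, $19$ and $291$ such types in degrees $4$, $6$ and $8$, with mirror images counted separately.
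\end{example}

The necessity of the conditions has already been proved. For the sufficiency we need to know that singular points cannot disappear in a limit.

\subsection{Variations of the external field}

\begin{lemma}\label{lem:limit}
Let $\varphi_n\to\varphi$. Then $N(\varphi_n)\le N(\varphi)$ for all large $n$. If $N(\varphi_n)=N(\varphi)$ for all $n$, then $x_j(\varphi_n)\to x_j(\varphi)$ and $\tau_j(\varphi_n)\to\tau_j(\varphi)$ for every $j$.
\end{lemma}

\begin{proof}
Fix $x\in\R$ and use the notation of \eqref{local}. On a small semicircle $\sigma$ centered at $x$, the function $y_T$ satisfies \eqref{arg} with $\Theta=\theta_0+\frac q2\arg(z-x)$, and we may take $K=k(x)$. As $n\to\infty$ and $t\to T$, the functions $y_t(\cdot\,;\varphi_n)$ converge to $y_T$ uniformly on $\sigma$. Indeed, by Lemma~\ref{lem:cont} they converge at the nonreal points, and their squares converge uniformly to a function without zeros on $\sigma$. Since $\nu_n\to\nu$ locally uniformly, Lemma~\ref{lem:key} yields an open interval $I_x\ni x$ such that
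\begin{equation}\label{usc}
\sum_{s\in I_x}k_n(s)\le k(x)\qquad\text{for all large } n .
\end{equation}

If $k_n(s)\ge1$, then $y_{\nu_n(s)}(s+i\eta;\varphi_n)=O(\eta^2)$ as $\eta\downarrow0$. A Cauchy transform of a positive measure has nonnegative imaginary part in $\C_+$, so this gives $\varphi_n''(s)\le0$. All such $s$ therefore lie in the fixed compact interval $J$. Covering $J$ by finitely many $I_x$ with distinct $x$, we get $\sum k_n\le\sum k$, which is the first assertion.

Now let $N(\varphi_n)=N(\varphi)=N$. The points $x_j(\varphi_n)$ with even $j$ lie in $J$, so all the times $\tau_j(\varphi_n)$ are bounded. By Lemma~\ref{lem:cont}, so are all the $x_j(\varphi_n)$. Let $x_j(\varphi_n)\to\xi_j$ along a subsequence, and put $\xi_0=-\infty$, $\xi_{N+1}=+\infty$. Denote by $\mathrm{ev}(x)$ and $\mathrm{od}(x)$ the numbers of even and odd $j$ with $\xi_j=x$. By \eqref{usc}, $\mathrm{ev}(x)\le k(x)$. Both sides sum to $(N-1)/2$, so $\mathrm{ev}=k$.

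The limit $\nu$ increases on $(\xi_j,\xi_{j+1})$ for odd $j$ and decreases for even $j$, strictly since its level sets are finite. Hence $\mathrm{od}(x)-\mathrm{ev}(x)$ equals $1$ at the minima of $\nu$, $-1$ at the maxima, and $0$ elsewhere. So $\mathrm{od}+\mathrm{ev}=\mu$, that is, $\xi_j=x_j(\varphi)$. The times converge by Lemma~\ref{lem:nu}.
\end{proof}

\subsection{Fields that are perfect squares}

The next lemma uses the classical pull-back of the semicircle law by a polynomial, cf.\ \cite{BP}.

\begin{lemma}\label{lem:square}
Let $\varphi=P^2+\mathrm{const}$, where $P$ is monic of degree $\ell\ge2$ with $\ell$ distinct real zeros. Let $v_2,v_4,\dots,v_{2\ell-2}$ be the local maximum values of $P^2$ from left to right, and let $v$ be the least of them. Then $\nu=\ell P^2$ on $\{P^2\le v\}$, $N(\varphi)=2\ell-1$, and $\tau_j=0$ for odd $j$. For even $j$ we have $\tau_j\ge\ell v$, with equality if and only if $v_j=v$.
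\end{lemma}

\begin{proof}
The equilibrium measure of mass $s$ in the field $w^2$ is $d\eta_s=\frac2\pi\sqrt{s-w^2}\,dw$, and it is regular. If $w^2\le s\le v$, all roots of $P(x)=w$ are real. The measure $\lambda=\int\sum_{P(x)=w}\delta_x\,d\eta_s(w)$ has mass $\ell s$, and $V^\lambda=V^{\eta_s}\circ P$. So $\lambda$ satisfies \eqref{equil}, and $\{\nu\le\ell s\}=\{P^2\le s\}$ for $0\le s\le v$.

In particular, $\nu$ has $\ell$ zeros. By Theorem~\ref{thm:bound}, the singular points are these zeros and one maximum between each consecutive pair, all of multiplicity one. The assertions follow.
\end{proof}

\subsection{Construction of a field with a given scenario}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=2\ell-1$ with $\ell\le m$. For $\ell=1$ take a translate of $x^2+x^{2m}$. Here $\varphi''>0$, so $k\equiv0$ by the proof of Lemma~\ref{lem:limit}.

Let $\ell\ge2$. For a field with $N(\varphi)=2\ell-1$ define two vectors in $[0,\infty)^{2\ell-2}$:
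$$
\bm d=(|\tau_{j+1}-\tau_j|)_j,\qquad \bm e=(x_{j+1}-x_j)_j .
$$
They have the same zero coordinates. The first determines the scenario, and the second determines the singular points up to translation. We must show that each of them takes every value in $[0,\infty)^{2\ell-2}$ on $\PP_m$. Below, $|\cdot|$ is the maximum norm.

\emph{Step 1: a priori bounds.} Let $\mathcal X\cong\R^{2\ell-2}$ be the space of polynomials
$$
p(x)=x^{2\ell}+\sum_{j=1}^{2\ell-2}p_jx^j,\qquad\text{with}\quad \|p\|=\max_j|p_j|^{1/(2\ell-j)} .
$$
By Theorem~\ref{thm:bound} and Lemma~\ref{lem:limit}, the set $M=\{p\in\mathcal X:N(p)=2\ell-1\}$ is closed, and $\bm d,\bm e$ are continuous on it. If one of these vectors vanishes, the global minimum $x_1$ of $p$ has multiplicity $2\ell-1$. Then $p'=2\ell(x-x_1)^{2\ell-1}$, and so $p=x^{2\ell}$. Replacing $p$ by $r^{2\ell}p(x/r)$ multiplies $\|p\|$ and $\bm e$ by $r$, and $\bm d$ by $r^{2\ell}$. By compactness of $M\cap\{\|p\|=1\}$, both $|\bm d|$ and $|\bm e|$ tend to infinity as $\|p\|\to\infty$ in $M$.

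Fix $L>\ell$, and choose $r_0$ such that $|\bm d|,|\bm e|>2L$ on $M\cap\{\|p\|\ge r_0\}$. Consider the fields $p+\varepsilon x^{2m}$, $\varepsilon\ge0$. They depend continuously on $(p,\varepsilon)$ in the sense of Section~\ref{sec:families}. By Lemma~\ref{lem:limit} and compactness, there is $\varepsilon_0>0$ such that for $\|p\|\le r_0$ and $0\le\varepsilon\le\varepsilon_0$:
\begin{itemize}
\item $N(p+\varepsilon x^{2m})\le2\ell-1$;
\item if equality holds and $\|p\|=r_0$, then $|\bm d|,|\bm e|>2L$.
\end{itemize}
Let $\widetilde M$ be the set of pairs $(p,\varepsilon)$ in this range for which $N=2\ell-1$. By Lemma~\ref{lem:limit} again, $\widetilde M$ is compact and $\bm d,\bm e$ are continuous on it.

\emph{Step 2: the degree.} Put $Q=(0,L)^{2\ell-2}$ and
$$
H(p,\varepsilon,\theta)=(1-\theta)\bm d+\theta\bm e,\qquad O=\{(p,\varepsilon,\theta)\in\widetilde M\times[0,1]:H\in Q\}.
$$
At a point of $O$ we have $\|p\|<r_0$, and the $x_j$ are distinct, so $\nu$ has $\ell-1$ strict local maxima. By Lemma~\ref{lem:nu}, for nearby fields $\nu$ has at least $\ell-1$ local maxima, so nearby pairs $(p,\varepsilon)$ also lie in $\widetilde M$. Thus $O$ is open in $\mathcal X\times[0,\varepsilon_0]\times[0,1]$. The map $H:O\to Q$ is proper because $\widetilde M$ is compact. By homotopy invariance \cite{Ll}, the Brouwer degree of $H(\cdot,\varepsilon,\theta)$ on the corresponding slice of $O$, over a point $\bm u\in Q$, does not depend on $(\varepsilon,\theta,\bm u)$.

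\emph{Step 3: the degree is $\pm1$.} Take $\varepsilon=\theta=0$ and $\bm u=(\ell,\dots,\ell)$. The equation $\bm d(p)=\bm u$ means that the scenario is $(0,\ell,0,\dots,\ell,0)$. Then $p$ has $\ell$ global minima, so $p-\min p=P^2$ as in Lemma~\ref{lem:square}. By that lemma, the equation holds if and only if all critical values of $P$ are $\pm1$. This characterizes the Chebyshev polynomial $T_\ell$ up to an affine change of variable. Our normalization leaves exactly one solution $p_*$, with $P(x)=T_\ell(2^{1/\ell-1}x)$. Since $L>\ell$, we have $\|p_*\|<r_0$. It remains to find the local index of $\bm d$ at $p_*$.

For $p$ near $p_*$, let $z_1<\dots<z_{2\ell-1}$ be the zeros of $p'$, and put
$$
v_j=p(z_j)-\min p,\qquad \bm f(p)=\ell\,(|v_{j+1}-v_j|)_j .
$$
The map $\bm f$ is smooth, and $\bm f(p_*)=\bm u$. A variation $\psi$ in the kernel of its differential takes the same value at all $2\ell-1$ points $z_j$. Since $\deg\psi\le2\ell-2$ and $\psi(0)=0$, we get $\psi=0$. So $\bm f$ has index $\pm1$ at $p_*$.

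Suppose that $(1-s)\bm d(p)+s\bm f(p)=\bm u$, with $0<s\le1$ and $p$ near $p_*$. Then the numbers $w_j=(1-s)\tau_j+s\ell v_j$ have consecutive differences $\ell,-\ell,\ell,\dots$. By Lemma~\ref{lem:square}, $x_j(p_*)=z_j(p_*)$, and both lists vary continuously. A global minimum point of $p$ belongs to both lists, and hence has the same odd index $j$ in them. For this index $w_j=0$. So $(w_j)=(0,\ell,0,\dots,\ell,0)$.

It follows that $v_j=0$ for all odd $j$, and Lemma~\ref{lem:square} applies to $p$. For even $j$ it gives $w_j\ge\ell v$, with equality if and only if $v_j=v$. All these $w_j$ equal $\ell$, so $v_j=v=1$ for all even $j$, and $p=p_*$. The linear homotopy from $\bm d$ to $\bm f$ thus avoids $\bm u$ on a small sphere around $p_*$, and $\bm d$ has index $\pm1$.

\emph{Step 4: conclusion.} Take $\varepsilon=\varepsilon_0$, and $\theta=0$ or $1$. Since the degree is not zero, both $\bm d$ and $\bm e$ take every value in $Q$ on the compact set $\widetilde M\cap\{\varepsilon=\varepsilon_0\}$. Hence they take every value in $[0,L]^{2\ell-2}$. The corresponding fields belong to $\PP_m$, and $L$ is arbitrarily large.
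\end{proof}

\begin{remark}
In Davis's theorem the polynomial is unique up to an affine change of variable. We do not know whether a scenario of length $2m-1$ likewise determines $\varphi\in\PP_m$ up to such a change and an additive constant.
\end{remark}

\section{Local behavior of the free energy}\label{sec:local}

We now show that the positive entries of the scenario are exactly the phase transitions. For a single generic singularity, detailed asymptotics are studied in \cite{AMM,BE,MOR}.

\begin{theorem}\label{thm:third}
For every field, $\EE\in C^2(0,\infty)$. If $T>0$ is not an entry of the scenario, then $\EE$ is analytic at $T$. If it is an entry, then $\EE'''(T)$ does not exist. Moreover, $\EE'''(t)\to-\infty$ from at least one side of $T$, unless all singular points of $\lambda_T$ are of type II and of multiplicity one.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:nu}, both $\bigcup_{t<T}S_t$ and $\bigcap_{t>T}S_t$ differ from $S_T$ by finite sets. So $\rho(t)$ is continuous and $\omega_t$ is weakly continuous. By Theorem~\ref{thm:BR}, $\EE''=2\rho$.

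If $t$ is not an entry of the scenario, then $\lambda_t$ is regular. The endpoints of $S_t$ are then analytic in $t$ \cite[Theorem 1.3]{KM}, and hence so is $\rho$. Let $A$ be the monic polynomial with simple zeros at the endpoints. Then $(C^{\omega_t})^2=h^2/A$, where $h$ is monic with one zero in each gap. Near an endpoint $a$,
$$
\omega_t'(x)\sim\frac{\alpha_a}{\pi\sqrt{|x-a|}},\qquad \alpha_a^2=\frac{h(a)^2}{|A'(a)|}.
$$
The endpoint moves outward with speed $2\alpha_a|R_t'(a)|^{-1/2}$; see \cite{BE} or \cite[Theorem 6]{MOR}. Moving $a$ outward with unit speed decreases the Robin constant at the rate $\alpha_a^2$. This classical formula follows from $\rho(S)-\rho(S')=\int g_S\,d\omega_{S'}$, valid for $S\subset S'$. Thus
\begin{equation}\label{rhodot}
-\rho'(t)=\sum_a\frac{2\alpha_a^3}{\sqrt{|R_t'(a)|}} .
\end{equation}
Suppose that $a$ is an end of an interval $(\xi-\delta,\xi+\delta)$ disjoint from $S_t$, and that $S_t\subset(\xi-\Lambda,\xi+\Lambda)$. The Robin density of $\{\delta\le|x|\le\Lambda\}$ is $|x|/(\pi\sqrt{(x^2-\delta^2)(\Lambda^2-x^2)})$. Comparison with its translate gives
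\begin{equation}\label{alpha}
\alpha_a^2\ge\delta/(2\Lambda^2).
\end{equation}

Let $\lambda_T$ have a singular point $x$ of type I or III. As $t\downarrow T$, some endpoint $a(t)\to x$ borders an interval of fixed length outside $S_t$. Since $R_t'(a(t))\to R_T'(x)=0$, formulas \eqref{rhodot} and \eqref{alpha} give $\rho'(t)\to-\infty$.

Now let all singular points of $\lambda_T$ be of type II. For $t$ near $T$, the set $S_t$ has one endpoint near each endpoint of $S_T$. The corresponding terms of \eqref{rhodot} have equal finite limits from both sides. Indeed, $R_T'\ne0$ there, and $\pm\alpha_a^2$ is the residue of $(C^{\omega_t})^2$, a rational function that converges uniformly on a fixed small circle around the limit point. For $t>T$ there are no other terms.

For $t<T$ there is, in addition, a gap $(a_-,a_+)$ of length $2\delta\to0$ around each singular point $x$. At a maximum $b$ of $U_t$ in this gap, $y_t$ is analytic and vanishes. Hence
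$$
R_t(z)=(z-a_-)(z-a_+)(z-b)^2G_t(z),\qquad G_t(z)\to R_T(z)/(z-x)^4,
$$
and $|R_t'(a_\pm)|\le8\delta^3|G_t(a_\pm)|$. By \eqref{alpha}, these additional terms stay above a positive constant, and they tend to infinity if $k(x)\ge2$. Therefore $\limsup_{t\uparrow T}\rho'(t)<\lim_{t\downarrow T}\rho'(t)$.

In both cases the mean value theorem shows that $\rho$ is not differentiable at $T$.
\end{proof}

\begin{corollary}
A set $\mathcal T\subset(0,\infty)$ is the set of phase transitions of some field of degree $2m$ if and only if it has at most $2m-2$ elements.
\end{corollary}

\begin{proof}
A scenario has at most $2m-2$ positive entries. Conversely, for $T_1<T_2<\dots<T_r$ apply Theorems~\ref{thm:main} and \ref{thm:third} to $(0,T_2,T_1,T_4,T_3,\dots)$, ending with $T_r,T_r$ if $r$ is odd.
\end{proof}

\begin{example}
For $\varphi=x^4/4-x^2$ and $t\le2$ we have $S_t=\{(x^2-2)^2\le2t\}$, so $\rho'(2-)=-1/8$. Formula \eqref{rhodot} with $R_2=x^4(x^2-4)$ gives $\rho'(2+)=-1/16$. The symmetric quartic is thus no exception to Theorem~\ref{thm:third}. This corrects \cite[Example 2]{MOR}, whose formula gives a zero jump here.
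\end{example}

\section{Fields with one cut at all times}\label{sec:onecut}

We finish by extending to every degree the algebraic description of the one-cut quartic fields in \cite[\S5]{MOR}. The classical endpoint equation for one cut $[a,b]$ is $F(a,b)=0$, where
$$
F(a,b)=\frac1\pi\int_0^\pi\varphi'\Big(\frac{a+b}2+\frac{b-a}2\cos\theta\Big)\,d\theta .
$$
This is a symmetric polynomial. It has degree $2m-1$ in $b$, with a positive constant leading coefficient. The sufficiency part below is a version of the nested intervals criterion in \cite[\S2.3]{MOR}.

\begin{theorem}\label{thm:onecut}
The support $S_t$ is an interval for all $t>0$ if and only if, for every $a\in\R$, the polynomial $F(a,\cdot)$ has only one real root, possibly multiple. In that case the supports are the intervals $[a,b]$ with $a<b$ and $F(a,b)=0$. A point $b$ is then singular of type III if and only if $F(a,b)=F_b(a,b)=0$ for some real $a\ne b$.
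\end{theorem}

\begin{proof}
Let $S_t=[a_t,b_t]$ for all $t$. Then $\nu$ has no local maximum, so it is strictly monotone on each side of its only zero $x_*$. For $a<b$, let $\omega$ and $g$ be the Robin measure and the Green function of $[a,b]$. Differentiating $\int V^{\lambda_t}(x+s)\,d\omega(x)=\int V^\omega(x-s)\,d\lambda_t(x)$ at $s=0$, we obtain
$$
F(a,b)=\int\varphi'\,d\omega=\int U_t'\,d\omega-\int g'\,d\lambda_t .
$$
By Theorem~\ref{thm:BR}, $U_t=\int_t^\infty g_s\,ds$, so $U_t'\ge0$ on $[a_t,\infty)$. If $\nu(a)<t<\nu(b)$, then $a_t<a<b_t<b$. The first integral on the right is then nonnegative and the second is negative, so $F(a,b)>0$. Symmetrically, $\nu(a)>\nu(b)$ gives $F(a,b)<0$. If $\nu(a)=\nu(b)=t$, both integrals vanish.

On the diagonal, $F(a,a)=\varphi'(a)=U_t'(a)-C^{\lambda_t}(a)>0$ for $a>x_*$ and small $t>0$. Likewise $F(a,a)<0$ for $a<x_*$. So $F(a,\cdot)$ always has a single real root.

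Conversely, suppose that the real root is always unique. It is then a continuous function of $a$, and an involution of $\R$ by symmetry. It is not the identity, since $F(a,a)=\varphi'(a)$, so it is decreasing and has a fixed point $x_*$. For $b\ge x_*$ we thus get nested intervals $[a(b),b]$ exhausting $\R$, with $F(a(b),b)=0$ and $a(b)$ piecewise analytic. On this curve $F_b\ge0$, because $F(a,\cdot)$ passes from negative to positive values.

Let $A=(z-a)(z-b)$, let $B$ be the polynomial part of $\varphi'/\sqrt A$ at infinity, and put $Y=\sqrt A\,B$. Then $Y=\varphi'-F+O(1/z)$. Differentiation gives
$$
\partial_bY=\frac{z-a}{\sqrt A}\Big((z-b)\,\partial_bB-\frac B2\Big).
$$
By the behavior at infinity, the polynomial in parentheses is the constant $-F_b$; in particular, $B(b)=2F_b$. The same holds with $a$ and $b$ exchanged. Along the curve $F_a\,da+F_b\,db=0$, so $dY=-(b-a)F_b\,db/\sqrt A$. At $b=x_*$ we have $Y=\varphi'$. Hence $Y=\varphi'+C^\lambda$, where
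$$
\lambda=\int_{x_*}^b\omega_{[a(u),u]}\,(u-a(u))\,F_b(a(u),u)\,du\ \ge 0 .
$$
Since $Y^2=AB^2$, the support of $\lambda$ is $[a,b]$, and $\Re Y=0$ there. For $x>b$, the value $Y(x)$ decreases to $0$ as $b$ increases to $x$, so $Y(x)\ge0$. Similarly $Y\le0$ to the left of $a$. Thus $\lambda$ satisfies \eqref{equil}.

The mass of $\lambda$ is continuous in $b$ and starts from $0$. It is unbounded because the supports exhaust $\R$. So every $\lambda_t$ is obtained in this way. Finally, $b$ is of type III exactly when $B(b)=2F_b(a,b)$ vanishes, and left endpoints are covered by the symmetry of $F$.
\end{proof}

\begin{example}
For $\varphi'=x^3+d_1x+d_0$ and $w=(a+b)/2-2a/5$,
$$
F=\tfrac52w^3+\big(d_1+\tfrac3{10}a^2\big)w+\big(\tfrac7{25}a^3+\tfrac25d_1a+d_0\big).
$$
If the only real root of this cubic is multiple, it is triple, and both parentheses vanish. Eliminating $a$ gives $128d_1^3+135d_0^2=0$, the condition for a singularity of type III found in \cite[Corollary 1]{MOR}.
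\end{example}

\end{document}
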